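\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Finitely exchangeable hierarchies]{A sharp finite form of the real tree representation of exchangeable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G09; Secondary 60C05}
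\keywords{exchangeable, hierarchy, finite de Finetti theorem, weighted real tree, total variation}

\begin{document}

\begin{abstract}
A hierarchy records the blocks that arise when a set is partitioned repeatedly until only singletons remain. Forman, Haulk and Pitman showed that every exchangeable hierarchy on $\N$ can be obtained by sampling from a random weighted real tree. We extend this representation to hierarchies on finite sets, with the optimal order of error. The restriction to $k$ points of an exchangeable hierarchy on $N$ points is within total variation distance $Ck^{13/8}/N$ of a sample from a random real tree, and for all $4\le k\le N$ the worst-case distance is at least $c\min\{1,k^{13/8}/N\}$. So the representation holds asymptotically exactly when $k=o(N^{8/13})$, whereas the classical comparison of sampling with and without replacement requires $k=o(N^{1/2})$. We also show that the optimal rate cannot be attained by one random tree for all $k$ at once.
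\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def:hier}
A \emph{hierarchy} on a finite set $S$ is a family $H$ of subsets of $S$, called \emph{blocks}, such that
\begin{enumerate}[label=(\alph*)]
\item any two blocks are nested or disjoint,
\item $\varnothing$ and all singletons are blocks, and
\item $S$ is a block.
\end{enumerate}
The \emph{children} of a block with at least two elements are the maximal blocks strictly inside it. The hierarchy with no blocks beyond those in (b) and (c) is \emph{trivial}.
\end{definition}

The restriction of $H$ to $A\subseteq S$ is $H|_A:=\{B\cap A\colon B\in H\}$. A random hierarchy $\H_N$ on $[N]:=\{1,\dots,N\}$ is \emph{exchangeable} if its law is unchanged by relabeling, and we then write $\H_k:=\H_N|_{[k]}$ for $k\le N$. An exchangeable hierarchy on $\N$ is a sequence $(\H_k,\,k\ge1)$ of exchangeable hierarchies that is consistent under restriction.

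Let $\T$ be a complete separable real tree with a root $o$ and a Borel probability measure $p$. We call this a \emph{weighted real tree}. Write $[[o,y]]$ for the segment from $o$ to $y$, and $F(x):=\{y\colon x\in[[o,y]]\}$ for the fringe subtree at $x$. If $t_1,t_2,\dots$ are i.i.d.\ with law $p$, then the sets
\[
 \{i\in[k]\colon t_i\in F(x)\},\qquad x\in\T,
\]
together with $\varnothing$ and the singletons form an exchangeable hierarchy on $[k]$. Denote its law by $\Theta_k(\T)$. In distributional form, the main result of \cite{FHP} is the following.

\begin{theorem}[Forman, Haulk and Pitman {\cite[Theorem 5]{FHP}}]\label{thm:FHP}
For every exchangeable hierarchy on $\N$ there is a random weighted real tree $\T$ such that $\Law(\H_k)=\E\,\Theta_k(\T)$ for all $k$.
\end{theorem}

\subsection{Finite forms of the representation}

Theorem \ref{thm:FHP} needs an infinite population. We ask how much of it remains when $\H_k$ is only known to extend exchangeably to $[N]$. Let $\cM_k$ be the set of all laws $\E\,\Theta_k(\T)$, and put
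\[
 \Delta(k,N):=\sup_{\H_N}\ \inf_{Q\in\cM_k}\dtv\big(\Law(\H_k),Q\big),
\]
where the supremum is over exchangeable hierarchies on $[N]$. For $k\le3$ this is zero, since every exchangeable law on three points is a mixture of those given by an atom and by a segment with length measure. In general, sampling from $[N]$ with replacement, as in Diaconis and Freedman \cite{DF}, gives $\Delta(k,N)\le k(k-1)/(2N)$. That bound has the right order for sequences, but not for hierarchies.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $4\le k\le N$,
\[
 c\,\min\Big\{1,\frac{k^{13/8}}{N}\Big\}\ \le\ \Delta(k,N)\ \le\ C\,\min\Big\{1,\frac{k^{13/8}}{N}\Big\}.
\]
In particular, for every exchangeable hierarchy on $[N]$ and every $k\le N$ there is a random weighted real tree $\T$ with
\[
 \dtv\big(\Law(\H_k),\E\,\Theta_k(\T)\big)\le Ck^{13/8}/N.
\]
\end{theorem}

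\begin{corollary}\label{cor:threshold}
Let $N\to\infty$ and $k=k(N)\le N$. If $k/N^{8/13}\to0$ then $\Delta(k,N)\to0$. If $k/N^{8/13}\to\infty$ then $\Delta(k,N)\to1$.
\end{corollary}

Theorem \ref{thm:FHP} corresponds to $N=\infty$, where a single random tree serves for all $k$. The tree that we construct depends on $k$, and this cannot be avoided.

\begin{theorem}\label{thm:nonuniform}
Let $\alpha<\alpha_*:=(1+\sqrt{145})/8=1.6302\ldots$; for example, let $\alpha=13/8$. For every $C$ there are $N$ and an exchangeable hierarchy on $[N]$ for which no random weighted real tree satisfies $\dtv(\Law(\H_k),\E\,\Theta_k(\T))\le Ck^{\alpha}/N$ for all $k\le N$.
\end{theorem}

Here is an informal account of the obstruction. Suppose that two subtrees with $t$ leaves each hang from every vertex of a long path. Two distinct leaves hanging from the same vertex lie in different subtrees with probability $t/(2t-1)>1/2$. Independent sampling can reproduce this bias only by sometimes putting three samples in three different subtrees at one vertex, which never happens in the finite tree. Such triples can be made rare by creating the bias at vertices of very small mass, but then the masses are detectably unequal. Balancing these effects gives the exponent $13/8$.

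Section \ref{sec:prelim} sets up notation. We prove the upper bound in Theorem \ref{thm:main} in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:compl} contains the proofs of Corollary \ref{cor:threshold} and Theorem \ref{thm:nonuniform}, and two open problems.

\subsection{Related work}

Theorem \ref{thm:FHP} is the analogue for hierarchies of Kingman's paintbox theorem \cite{Kingman}. Forman \cite{Forman} strengthened it by showing that the tree can be chosen uniquely among interval partition trees, and settled both numbered conjectures of \cite{FHP}. Gerstenberg \cite{Gerstenberg} extended the representation to interval hypergraphs and described its topology. Both papers concern structures on $\N$.

The closest finite result is due to Hollering and Sullivant \cite[Section 6]{HS}. They prove a finite de Finetti theorem for binary hierarchies, with error $O(1/N)$ for fixed $k$, using models that put mass on the edges of a finite tree. We know of no earlier bound for general hierarchies that is informative beyond $k\asymp\sqrt N$. Sharp finite theorems for sequences go back to \cite{DF}. See \cite{VA} for arrays, and \cite{HNW} for recent bounds that pass the $\sqrt N$ barrier when the alphabet is small or the observations are noisy.

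We borrow several ideas. Reading a hierarchy along a spine comes from the spinal compositions of \cite{FHP}, and the words ``string'' and ``bead'' from \cite{PW}. Poissonization and the product inequality for Hellinger distance are standard tools. Comparing double and triple coincidences to detect unequal masses is the basis of the uniformity test of Batu and Canonne \cite{BC}, and one term of our test function is a localized version of that comparison.

\section{Preliminaries for finite representations}\label{sec:prelim}

Constants implied by $\lesssim$ and $O(\cdot)$ are absolute unless we say otherwise, and $(s)_j:=s(s-1)\cdots(s-j+1)$. For finite measures $a,b$ on a countable set, let
\[
 \|a-b\|:=\sum_x|a(x)-b(x)|,\qquad h(a,b):=\sum_x\Big(\sqrt{a(x)}-\sqrt{b(x)}\Big)^2 .
\]
We also apply $h$ to non-negative numbers. We use the following standard facts freely. The function $\sqrt h$ is a metric, $h(\sum a_i,\sum b_i)\le\sum h(a_i,b_i)$, and $h(x,y)\le(x-y)^2/\max\{x,y\}$ for numbers $x,y$ not both zero. For probability measures,
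\begin{equation}\label{eq:product}
 \Big\|\bigotimes P_i-\bigotimes Q_i\Big\|\le\min\Big\{\sum\|P_i-Q_i\|,\ 2\Big(\sum h(P_i,Q_i)\Big)^{1/2}\Big\}.
\end{equation}

\subsection{Bushes, strings and gluing}

\begin{definition}
A \emph{bush} on $S$ is a family of subsets of $S$ satisfying (a) and (b) of Definition \ref{def:hier}. Its maximal non-empty members are its \emph{components}. A \emph{string} on $S$ is a partition of $S$ into non-empty \emph{beads}, ordered from top to bottom, with a bush on each bead. A \emph{structure} is a hierarchy, a bush or a string.
\end{definition}

Bushes and strings are restricted by intersection, with empty beads deleted. There are two bushes on a pair of points: the \emph{joined} one, with one component, and the \emph{split} one, with two. A \emph{gluing rule} is a composition of the following operations on structures with disjoint ground sets.
\begin{itemize}
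\item Regard a hierarchy as a bush, or a bush as a string with at most one bead. Turn a bush into a hierarchy by adding its ground set.
\item Take the union of bushes, or concatenate strings.
\item Place a string with beads $S_1,\dots,S_n$ on top of a hierarchy on $S_0$. The resulting hierarchy consists of all existing blocks and the sets $S_i\cup\dots\cup S_n\cup S_0$ for $1\le i\le n$.
\end{itemize}
Every gluing rule commutes with restriction and with relabeling.

\subsection{Models}

A \emph{model} is an exchangeable random structure on $\N$, understood as a consistent sequence. Mixtures of models are models. We use four elementary ones. The \emph{star} is the trivial hierarchy. \emph{Dust} is the bush whose components are singletons. The \emph{comb string} has singleton beads in uniformly random order. The \emph{comb} is the comb string placed on top of the empty hierarchy.

Given a gluing rule $\Gamma$, a model for each of its inputs, and weights $y_i\ge0$ with positive sum, we define the \emph{glued model} as follows. Assign the integers independently to the inputs, with probabilities proportional to the $y_i$. Restrict independent copies of the models to the resulting sets, and apply $\Gamma$.

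\begin{definition}
Let $X$ be a structure on a set $S$ of size $s\ge1$. For a structure $\pi$ on $[j]$, let $a_j(\pi)$ be the number of injections $[j]\to S$ along which $X$ pulls back to $\pi$. Given a model of the same kind as $X$, let $b_j$ be $s^j$ times the law of its restriction to $[j]$. The model is \emph{$K$-close} to $X$ if
\[
 \|a_j-b_j\|\le Kj(j-1)s^{j-1}\qquad\text{for all }j\ge0 .
\]
\end{definition}

The measures $a_j$ and $b_j$ are invariant under relabeling, have total masses $(s)_j$ and $s^j$, and agree for $j\le1$. When $s=1$, every model is $1$-close.

\begin{lemma}\label{lem:close}
\begin{enumerate}[label=(\roman*)]
\item Suppose $X=\Gamma(X_1,\dots,X_n)$, where $X_i$ has size $s_i$ and a $K$-close model. Then the glued model with weights $s_i$ is $K$-close to $X$.
\item If a $K$-close model is replaced with probability $\delta$ by an arbitrary model, the mixture is $(K+\delta s)$-close.
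\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f\colon[j]\to[n]$ put $j_i=|f^{-1}(i)|$. Then $a_j$ is the sum over $f$ of the images of $\bigotimes_i a^i_{j_i}$ under gluing, and likewise for $b_j$. Changing one factor at a time gives
\[
 \|a_j-b_j\|\le K\sum_f\Big(\prod_i s_i^{j_i}\Big)\sum_i\frac{j_i(j_i-1)}{s_i}=Kj(j-1)s^{j-1}.
\]
(ii) For $j\ge2$, the measure $b_j$ changes by at most $2\delta s^j$ in norm.
\end{proof}

\section{Constructing a real tree from a finite hierarchy}\label{sec:upper}

We will cut a hierarchy into bushes and strings that each receive few sample points. We first build models for such pieces that are especially accurate on pairs and triples.

\subsection{Models for hierarchies and bushes}

\begin{lemma}\label{lem:hier}
Every hierarchy of size $s$ has an $O(1)$-close model with $h(a_3,b_3)\le9s$.
\end{lemma}

\begin{proof}
The hierarchy is glued from its singletons. Use the comb for each singleton, and call the glued model the \emph{basic model}. It is $1$-close. This suffices for $s\le2$, so let $s\ge3$.

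Call a non-trivial hierarchy on $[3]$ \emph{binary}, and let $\beta$ be the $a_3$-mass of the binary hierarchies. It is enough to find an $O(1)$-close model whose binary $b_3$-mass is $\beta s^3/(s)_3$. Indeed, $b_3$ is then proportional to $a_3$ by symmetry, and $h(a_3,b_3)\le(s^3-(s)_3)^2/s^3\le9s$.

In the basic model, a triple with a repeated point is always binary. So its binary mass is $\beta+s^3-(s)_3\ge\beta s^3/(s)_3$. By taking a mixture, it remains to find an $O(1)$-close model with binary mass at most $\beta$.

Let $W$ be a minimal block of size $w>s/2$, and put $s_0=s-w$. Its children have sizes $s_i\le s/2$, $i\ge1$. In the basic model, keep the model of child $i$ with probability $(1-2/s_i)_+$, and otherwise replace it by dust. The result is $3$-close. Let $\beta'$ be its binary mass.

Triples not contained in $W$ behave as in the basic model. Among them, only those with a repeated point contribute to $\beta'-\beta$, and there are at most $3(s^2-w^2)\le6ss_0$ of these. Triples in three different children of $W$ are never binary. Triples in $W$ with at least two points in child $i$ contribute at most $0$ if $s_i\le2$, and otherwise at most
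\[
 3s_i(s_i-2)(w-s_i)-3s_i(s_i-1)(w-s_i)+3s_i^2=3s_i(2s_i-w)\le3s_is_0 .
\]
Hence $\beta'-\beta\le9ss_0$. Every triple with exactly two points in $W$ is binary, so $\beta'\ge3w^2s_0\ge\frac34s^2s_0$. Thus $\beta'-\beta\le12\beta'/s$. Replacing the whole model by the star with probability $\min\{1,12/s\}$ gives a $15$-close model with binary mass at most $\beta$.
\end{proof}

\begin{lemma}\label{lem:bush}
Every bush of size $s$ has an $O(1)$-close model with
\[
 0\le b_2-a_2\le\frac{16}{s}\,b_2\qquad\text{and}\qquad h(a_3,b_3)\lesssim s .
\]
\end{lemma}

\begin{proof}
Let the components have sizes $s_1\ge s_2\ge\cdots$, and give them the models of Lemma \ref{lem:hier}. Let $\pi_0$ be the bush with components $\{1,2\}$ and $\{3\}$.

\emph{Case 1: $s_1\ge s/4$.} Glue the models with weights $s_i$. Then $a_2$ and $b_2$ agree on the split pair. On the joined pair, $b_2-a_2=s$ and $b_2\ge s^2/16$.

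The measures $a_3$ and $b_3$ agree on the bush with three components. Bushes with one component contribute at most $\sum9s_i=9s$ to $h(a_3,b_3)$. Finally,
\[
 (b_3-a_3)(\pi_0)=\sum_is_i(s-s_i)\le2s(s-s_1),\qquad b_3(\pi_0)\ge s^2(s-s_1)/16 .
\]
So each relabeling of $\pi_0$ contributes at most $64s$.

\emph{Case 2: $s_1<s/4$.} Before gluing, keep the model of component $i$ with probability $q_i=(1-1/s_i)/(1-1/s)$, and otherwise replace it by dust. Since $1-q_i\le1/s_i$, the result is $O(1)$-close. Direct calculation gives
\[
 b_2=\frac{s}{s-1}\,a_2,\qquad b_3(\pi_0)=\frac{s}{s-1}\,a_3(\pi_0).
\]
This proves the claim about pairs, and shows that $\pi_0$ contributes $O(s)$. Bushes with one component contribute at most $\sum_ih(a_3^i,q_ib_3^i)\lesssim\sum_is_i$. On the bush with three components, $a_3\ge3s^3/8$, while $|a_3-b_3|\lesssim s^2$ by closeness. So it too contributes $O(s)$.
\end{proof}

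\subsection{Models for strings}

If we simply concatenated the models of Lemma \ref{lem:bush}, their errors on pairs would add up. We remove these errors by occasionally replacing a bead with many smaller ones, of size at most $r$. To compensate for the pairs lost in this way, we let the weights of the beads fluctuate.

\begin{proposition}\label{prop:string}
Let $r\ge64$. Every string or bush of size $R$ has a model with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $h(a_2,b_2)\lesssim1$.
\item $b_3=b_3'+b_3''$ for non-negative measures with $h(a_3,b_3')\lesssim R+R^3/r^2$ and $\|b_3''\|\lesssim rR$.
\item $\|a_j-b_j\|\lesssim2^j(R^{j-1}+R^j/r)$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a bush this follows from Lemma \ref{lem:bush}, with $b_3''=0$. So consider a string. Let bead $v$ have size $s_v$, and let $a^v_j,b^v_j$ refer to its bush and to the model of Lemma \ref{lem:bush}.

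\emph{The weights.} Put $v$ in class $i$ if $2^i\le s_v<2^{i+1}$. In each class, set aside the top bead, the bottom bead and at most one more, so that the remaining beads can be matched in pairs. Call the matched beads \emph{active} and the others \emph{passive}. Put $Y_v=s_v$ for passive $v$. For each matched pair $u,v$ in class $i$, take an independent uniform sign $\zeta$ and put
\[
 Y_u=s_u+\zeta\,2^{i+3}/\sqrt r,\qquad Y_v=s_v-\zeta\,2^{i+3}/\sqrt r .
\]
The weights are non-negative and sum to $R$. For active $v$, the number $\kappa_v:=\E Y_v^2/s_v^2$ lies in $[1+16/r,1+64/r]$. Since $Y_v/s_v-1$ has mean zero and modulus at most $8/\sqrt r\le1$, expanding the product gives
\begin{equation}\label{eq:moments}
 \Big|\E\prod_{l=1}^j\frac{Y_{v_l}}{s_{v_l}}-1\Big|\le2^j\,\frac{64}{r}
\end{equation}
for any beads $v_1,\dots,v_j$, not necessarily distinct.

\emph{The model.} A passive bead receives its model from Lemma \ref{lem:bush}. For an active bead $v$ and $\chi\in\{\text{joined},\text{split}\}$, put
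\[
 n_v=\lceil s_v/r\rceil,\qquad\theta_v=(1-16/s_v)_+,\qquad d_v(\chi)=a^v_2(\chi)-\theta_vb_2^v(\chi).
\]
By Lemma \ref{lem:bush},
\begin{equation}\label{eq:deficit}
 0\le d_v(\chi)\le(1-\theta_v)a_2^v(\chi)\le16\,a_2^v(\chi)/s_v .
\end{equation}
Give $v$ the following mixture of string models.
\begin{itemize}
\item With probability $\theta_v/\kappa_v$, use the model of Lemma \ref{lem:bush}, as one bead.
\item For each $\chi$, with probability $\gamma_v(\chi):=n_vd_v(\chi)/(\kappa_vs_v^2)$, concatenate $n_v$ one-bead models with equal weights. These are all stars if $\chi$ is joined, and all dust if $\chi$ is split. We then say that $v$ is \emph{subdivided}.
\item Otherwise, use the comb string.
\end{itemize}
The specified probabilities sum to at most $(1+(n_v-1)(1-\theta_v))/\kappa_v\le(1+16/r)/\kappa_v\le1$. They are chosen so that
\begin{equation}\label{eq:exact}
 \kappa_vs_v^2\;\Pr\big(\text{$\{1,2\}$ is a bead of type $\chi$ in the model for $v$}\big)=a_2^v(\chi).
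\end{equation}
The first option fails to be chosen with probability $\delta_v\lesssim1/s_v+1/r$. Our model is the concatenation of all these models with weights $Y_v$, the weights being independent of the other choices.

\emph{Two estimates.} First, if $0\le U_v\le U$ for all $v$, then
\begin{equation}\label{eq:passive}
 h\Big(\sum_{v\text{ passive}}U_va_2^v(\chi),\ \sum_{v\text{ passive}}U_vb_2^v(\chi)\Big)\lesssim U .
\end{equation}
To see this, let $B$ be the second sum. It exceeds the first by at most $16\sum_{v\text{ passive}}\min\{Us_v,B/s_v\}$. This is $O(\sqrt{UB})$, because each class has at most three passive beads.

Second, let $R_1$ be the total size of the active beads, and $R_2$ the total size of all beads but the two largest. The class of an active bead $v$ has at least four members, so $s_v\le2R_2$. Hence
\begin{equation}\label{eq:active}
 R_1\le5R_2 .
\end{equation}
The given string has at least $RR_2$ ordered pairs, and at least $RR_2^2$ ordered triples, of points in distinct beads.

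\emph{Proof of (i).} By \eqref{eq:exact}, and \eqref{eq:passive} with $U_v=1$, the one-bead strings on $[2]$ contribute $O(1)$. On the two-bead strings, the total mass of $b_2-a_2$ is $\sum_{v\text{ active}}(s_v^2-(s_v)_2)=R_1$. By symmetry and \eqref{eq:active}, these also contribute $O(1)$.

\emph{Proof of (ii).} We sort the strings on $[3]$ by their number of beads.

\emph{One bead.} Let $b_3''$ be the part of $b_3$ in which the three points form one bead inside a subdivided $v$. By \eqref{eq:deficit},
\[
 \|b_3''\|=\sum_{v\text{ active}}\sum_\chi\frac{\E Y_v^3\,\gamma_v(\chi)}{n_v^2}\lesssim\sum_{v\text{ active}}\frac{s_v^2}{n_v}\le rR .
\]
On one-bead strings, $b_3':=b_3-b_3''$ equals $\sum_v\omega_vb_3^v$, where $\omega_v=1+O(1/s_v+1/r)$. Their contribution to $h(a_3,b_3')$ is at most
\[
 \sum_vh(a_3^v,\omega_vb_3^v)\lesssim\sum_v(s_v+s_v^3/r^2)\le R+R^3/r^2.
\]

\emph{Two beads.} Consider the string in which $\{3\}$ lies above a bead $\{1,2\}$ of type $\chi$; the other cases are symmetric. Let $U_v$ be the total size of the beads above $v$. The $a_3$-mass of this string is $a=\sum_vU_va_2^v(\chi)$. Let $a^+\ge a$ be the same sum with $b_2^v$ in place of $a_2^v$ for passive $v$. By \eqref{eq:passive}, $h(a,a^+)\lesssim R$.

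By \eqref{eq:moments} and \eqref{eq:exact}, assignments that send $1,2$ to one $v$ and $3$ elsewhere contribute $(1+O(1/r))a^+$ to the $b_3$-mass $b$. Assignments of all three points to one $v$ contribute only if $v$ is subdivided, and in total at most
\[
 \sum_{v\text{ active}}\frac{\E Y_v^3\,\gamma_v(\chi)}{n_v}\lesssim\sum_{v\text{ active}}a_2^v(\chi)\le\Big(R\sum_{v\text{ active}}s_va_2^v(\chi)\Big)^{1/2}\le\sqrt{2Ra}.
\]
Here we used the Cauchy--Schwarz inequality with $a_2^v(\chi)\le s_v^2$. We then used $U_v\ge s_v/2$, which holds because an active bead has a member of its class on each side. Thus $|b-a^+|\lesssim a^+/r+\sqrt{Ra^+}$, and $h(a,b)\lesssim R+R^3/r^2$.

\emph{Three beads.} By symmetry it suffices to compare the total masses $a$ and $b$ of these strings. Recall that $a\ge RR_2^2$. Assignments to three different beads contribute $(1+O(1/r))a$ to $b$. The other assignments contribute at most a constant times
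\[
 R\sum_{v\text{ active}}\delta_vs_v^2\lesssim RR_1+RR_1^2/r\lesssim\sqrt{Ra}+a/r,
\]
by \eqref{eq:active}. Again $h(a,b)\lesssim R+R^3/r^2$.

\emph{Proof of (iii).} With weights $s_v$ in place of $Y_v$, the model would be $O(1+R/r)$-close, by Lemma \ref{lem:close}. By \eqref{eq:moments}, randomizing the weights changes $b_j$ by $O(2^jR^j/r)$ in norm.
\end{proof}

\subsection{Cutting and reassembling}

\begin{lemma}\label{lem:cut}
Let $1\le L<N$. Every hierarchy on $[N]$ is obtained by a gluing rule from at most $7N/L$ bushes and strings, each of size at most $2L$.
\end{lemma}

\begin{proof}
Call a block \emph{large} if it has more than $L$ elements. For a large block $V$, the blocks contained in its non-large children form a bush $X_V$. The ground sets of these bushes partition $[N]$. Call $V$ \emph{ordinary} if it has exactly one large child and $X_V$ has size at most $L$, and \emph{special} otherwise. Fewer than $N/L$ large blocks have no large child, so fewer than $N/L$ have two or more. Also, fewer than $N/L$ of the $X_V$ have size above $L$. Hence there are at most $3N/L$ special blocks.

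Directly above each special block is a maximal chain of ordinary blocks, possibly empty, whose bushes are the beads of a string. The hierarchy is glued from these strings and the bushes of the special blocks. This gives at most $6N/L$ lists of beads or components, and each item has size at most $L$. Cut each list into consecutive groups of size at most $2L$, all but the last having size at least $L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Given its isomorphism class, $\H_N$ is a uniform relabeling of a fixed hierarchy $H$. By convexity we may assume that $H$ is deterministic. By Theorem \ref{thm:FHP}, it is enough to approximate $\H_k$ by the restriction of a model. We may also assume that $N\ge256k^{13/8}$. Put
\[
 z=4k/N,\qquad\lambda=k^{-1/4},\qquad L=\lambda/z,\qquad r=\lambda^{3/2}/z ,
\]
so that $64\le r\le L<N$. Lemma \ref{lem:cut} cuts $H$ into $n\lesssim k^{5/4}$ pieces. Give each piece the model of Proposition \ref{prop:string}, and glue these models with the sizes of the pieces as weights.

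Fix a piece, of size $R\le2L$. On the disjoint union over $j\ge0$ of the sets of structures on $[j]$, define the measures
\[
 A=\sum_j\frac{z^j}{j!}a_j,\qquad B=\sum_j\frac{z^j}{j!}b_j,\qquad
 B'=\sum_{j\le2}\frac{z^j}{j!}b_j+\frac{z^3}{6}b_3'+\sum_{j\ge4}\frac{z^j}{j!}a_j .
\]
Proposition \ref{prop:string} gives
\begin{align*}
 h(A,B')&\lesssim z^2+z^3(L+L^3/r^2)\lesssim z^2,\\
 \|B'-B\|&\lesssim z^3rL+\sum_{j\ge4}\frac{(4\lambda)^j}{j!}\Big(\frac1L+\frac1r\Big)\lesssim z\lambda^{5/2}.
\end{align*}
All three measures have mass at least $1$. In any normed space, normalizing two vectors of norm at least $1$ at most doubles their distance. So the same estimates hold after normalization to probability measures. Let $P_i$ and $Q_i$ be the normalizations of $A$ and $B$ for piece $i$. Applying \eqref{eq:product} twice, we get
\begin{equation}\label{eq:global}
 \varepsilon:=\Big\|\bigotimes P_i-\bigotimes Q_i\Big\|\lesssim z\sqrt n+nz\lambda^{5/2}\lesssim\frac{k^{13/8}}{N}.
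\end{equation}

Given one structure for each piece, with $J$ points in all, relabel the points by a uniform bijection onto $[J]$ and glue. Under $\bigotimes P_i$, this amounts to retaining each point of $H$ independently with probability $z/(1+z)$. So, given $J$, the result has the law of $\H_J$. Under $\bigotimes Q_i$, a piece of size $R$ receives an independent Poisson$(zR)$ number of points. So $J$ is Poisson$(4k)$, and given $J$ the result is distributed as the glued model on $[J]$.

The event $\{J\ge k\}$ has probability at least $1/2$ under $\bigotimes Q_i$, by Chebyshev's inequality. Conditioned on this event, the two laws therefore differ by at most $4\varepsilon$ in norm. Restricting to $[k]$ turns them into $\Law(\H_k)$ and the law of the glued model on $[k]$. The bound follows from \eqref{eq:global}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The lower bound in Theorem \ref{thm:main} follows at once from the next statement.

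\begin{proposition}\label{prop:test}
For $4\le k\le N$ there are an exchangeable hierarchy on $[N]$ and a function $\varphi$ of hierarchies on $[k]$, with $|\varphi|\le1$, such that
\[
 \int\varphi\,dQ\le0\quad\text{for all }Q\in\cM_k,\qquad\E\varphi(\H_k)\gtrsim\min\{1,k^{13/8}/N\}.
\]
\end{proposition}

\subsection{An inequality for nested paintboxes}

A \emph{nested partition} is a partition into beads, together with a finer partition into components. A \emph{$j$-bead} is a bead of size $j$. For a $2$-bead $A$, let $\sgn A=1$ if it has two components and $\sgn A=-1$ otherwise. A $3$-bead is \emph{shattered} if it has three components.

A \emph{nested paintbox} is given by countably many masses $x_u>0$ and $x_{ui}\ge0$, with $x_*:=1-\sum_ux_u\ge0$ and $\sum_ix_{ui}\le x_u$. Each integer independently joins bead $u$ with probability $x_u$, or forms a bead by itself with probability $x_*$. Within bead $u$ it joins component $i$ with conditional probability $x_{ui}/x_u$, and otherwise forms a component by itself. Let $\Pi_m$ be the resulting nested partition of $[m]$.

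Let $w\ge0$ be a function of nested partitions that is invariant under relabeling. Write $\pi-A-B$ for $\pi$ with two beads removed. For $\pi$ on $[m]$, define
\begin{align*}
 \Phi_1^w(\pi)&=4\sum_{|A|=|B|=2}\sgn(A)\,w(\pi-A-B),\\
 \Phi_2^w(\pi)&=6\sum_{A\text{ shattered},\ |B|=1}w(\pi-A-B),\\
 \Phi_3^w(\pi)&=6\sum_{|A|=3,\ |B|=1}w(\pi-A-B)-4\sum_{|A|=|B|=2}w(\pi-A-B).
\end{align*}
The sums run over ordered pairs of distinct beads. The factors $4$ and $6$ count the orderings within $A$ and $B$, so each expression is a sum over ordered quadruples of distinct labels.

\begin{lemma}\label{lem:paintbox}
For every nested paintbox and every $0<\eta\le1/2$,
\begin{equation}\label{eq:paintbox}
 \E\Phi_1^w(\Pi_m)\le\frac2\eta\,\E\Phi_2^w(\Pi_m)+4\eta\,\E\Phi_3^w(\Pi_m).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_n$ be the set of beads $u$ not chosen by any of the first $n$ integers. Put
\begin{gather*}
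 g_u=\sum_ix_{ui}^2,\qquad d_u=x_u^2-2g_u,\qquad f_u=x_u^3-3x_ug_u+2\sum_ix_{ui}^3,\\
 \Psi_n=\sum_{\{u,v\}\subseteq U_n}x_ux_v(x_u-x_v)^2+x_*\sum_{u\in U_n}x_u^3 .
\end{gather*}
Here $f_u\ge0$ is the probability that three given integers join $u$ and lie in different components. Use exchangeability, and condition on the choices of the first $m-4$ integers. With sums over ordered pairs $u\ne v$ in $U_{m-4}$, this gives
\begin{align}
 \E\Phi_1^w(\Pi_m)&=(m)_4\,\E\Big[w(\Pi_{m-4})\sum d_ux_v^2\Big],\notag\\
 \E\Phi_2^w(\Pi_m)&\ge(m)_4\,\E\Big[w(\Pi_{m-4})\sum f_ux_v\Big],\notag\\
 \E\Phi_3^w(\Pi_m)&=(m)_4\,\E\big[w(\Pi_{m-4})\,\Psi_{m-4}\big].\label{eq:Psi}
\end{align}
By the Cauchy--Schwarz inequality, $x_u\sum_ix_{ui}^3\ge g_u^2$, and so $x_uf_u\ge(x_u^2-g_u)d_u$. If $d_u>0$ then $x_u^2-g_u\ge x_u^2/2$. Hence $d_u\le2f_u/x_u$ in all cases. When $x_u\ge\eta x_v$, it follows that $d_ux_v^2\le(2/\eta)f_ux_v$. When $x_u<\eta x_v$, we have instead
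\[
 d_ux_v^2\le x_u^2x_v^2\le\eta x_ux_v^3\le4\eta\,x_ux_v(x_u-x_v)^2 .
\]
The second case occurs for at most one ordering of each pair. Summing proves \eqref{eq:paintbox}.
\end{proof}

\subsection{A finite population that violates the inequality}

Take $M$ beads, each with two components of size $t$. Let $\Sigma_m$ be the nested partition of a sample of $m$ points drawn without replacement. For every $w$ as above,
\begin{equation}\label{eq:finite}
\begin{gathered}
 \E\Phi_1^w(\Sigma_m)=\frac4{2t-1}\,\E\sum_{|A|=|B|=2}w(\Sigma_m-A-B),\\
 \E\Phi_2^w(\Sigma_m)=0,\qquad\E\Phi_3^w(\Sigma_m)\le0 .
\end{gathered}
\end{equation}
Indeed, given the partition into beads, the $2$-beads have independent signs with mean $1/(2t-1)$, independently of the components in the other beads. No bead is shattered. Finally, four labels can occupy two specified unused beads as a specified triple and singleton in $(2t)_3\cdot2t$ ways. They can do so as two specified pairs in $((2t)_2)^2$ ways, which is more.

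We now choose $w$ so that the three functions are uniformly small. Suppose that $m$ exceeds a large absolute constant, and that
\begin{equation}\label{eq:params}
 m^{-1/3}\le\lambda:=m/M\le m^{-1/4},\qquad t\ge\sigma:=\sqrt{m\lambda}.
\end{equation}
Put $\tau=1/(\lambda\sqrt m)$ and $\mu_j=m\lambda^{j-1}/j!$. Then
\[
 \max\{\lambda,1/\sigma\}\le\tau\le m^{-1/6},\qquad6\mu_3=\tau^{-2},\qquad6\mu_1\mu_3=4\mu_2^2=\sigma^4 .
\]
For a nested partition of any finite set, let $n_j$ be the number of $j$-beads, $Z_j$ the number of $j$-subsets contained in a bead, and $D$ the sum of the signs of the $2$-beads. Define
\begin{gather*}
 \rho=\frac{|D|}{\sigma}+\frac1\tau\sum_{j=1}^3\Big|\frac{n_j}{\mu_j}-1\Big|+\frac{Z_2}{\mu_2}+\frac{Z_3}{\mu_3},\\
 w=(K-\rho)_+\,\cf\{\text{no $3$-bead is shattered}\}.
\end{gather*}

\begin{lemma}\label{lem:weight}
For a suitable absolute constant $K$, we have $\E\Phi_1^w(\Sigma_m)\gtrsim\sigma^4/t$. Moreover, on all nested partitions of $[m]$,
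\[
 |\Phi_1^w|\lesssim\sigma^3,\qquad|\Phi_2^w|\lesssim m,\qquad|\Phi_3^w|\lesssim\sigma^4\tau .
\]
\end{lemma}

\begin{proof}
We first show that $\E\rho(\Sigma_m)\lesssim1$. For $\Sigma_m$,
\[
 \E Z_j=\binom mj\frac{(2t-1)_{j-1}}{(2tM-1)_{j-1}}\le\mu_j,
\]
and $\E Z_j=\mu_j(1+O(1/\sigma))$ for $j\le3$. Write $Z_j=\sum_u\binom{c_u}{j}$, where $c_u$ counts the sample points in bead $u$. Given $c_u$, another count $c_v$ is hypergeometric with $m-c_u$ draws, so distinct terms have non-positive covariance. Since $\binom cj^2\lesssim\sum_{i=j}^{2j}\binom ci$ for $j\le3$, we get $\operatorname{Var}Z_j\lesssim\mu_j$. Also $0\le Z_j-n_j\le(j+1)Z_{j+1}$. Therefore
\[
 \E|n_j/\mu_j-1|\lesssim1/\sigma+\mu_j^{-1/2}+\lambda\lesssim\tau\qquad(j\le3).
\]
The conditional independence of the signs gives $\E|D|\le\mu_2/(2t-1)+\sqrt{\mu_2}\lesssim\sigma$. So $\E\rho(\Sigma_m)\le C_1$ for an absolute constant $C_1$. Take $K=2C_1+2$.

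Removing a $2$-bead from any nested partition changes $\rho$ by $O(1/\sigma)$. Removing a $1$-bead or a $3$-bead changes it by $O(\tau)$. With probability at least $1/2$ we have $\rho(\Sigma_m)\le K-2$. On this event $n_2\ge\mu_2/2$, and $w(\Sigma_m-A-B)\ge1$ for all distinct $2$-beads $A,B$. The first claim now follows from \eqref{eq:finite}.

For the uniform bounds we may assume that $\rho(\pi)\le K+1$, since otherwise all terms vanish. Then $|D|\lesssim\sigma$, and $n_j=\mu_j(1+O(\tau))$ for $j\le3$. If $\pi$ has a shattered bead, every non-zero term must remove that bead. In this case $\Phi_1^w=0$ and the other two functions are $O(m)$, which suffices because $m\le\sigma^4\tau$. If $\pi$ has no shattered bead, then $\Phi_2^w=0$ and
\begin{align*}
 \Phi_1^w&=4D(n_2-1)\,w(\pi)+O(n_2^2/\sigma)=O(\sigma^3),\\
 \Phi_3^w&=\big(6n_1n_3-4n_2(n_2-1)\big)\,w(\pi)+O(\sigma^4\tau)=O(\sigma^4\tau).\qedhere
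\end{align*}
\end{proof}

\subsection{From nested partitions to hierarchies}\label{sec:transfer}

In a hierarchy on $[k]$, let $(i\wedge j)$ be the smallest block containing $i$ and $j$. Call a label \emph{outer} if it lies outside the smallest block containing $[4]$. Put outer labels $i,j$ in the same bead if $(i\wedge1)=(j\wedge1)$, and in the same component if $1\notin(i\wedge j)$. Let $E_{m,k}$ be the event that the restriction to $[4]$ is trivial and at least $m$ labels in $[k]$ are outer. On this event, let $\Lambda_m$ be the nested partition of the first $m$ outer labels, relabeled by $[m]$.

Suppose first that the hierarchy is sampled from a real tree. Condition on the tree and on $t_1,\dots,t_4$, and let $x$ be the most recent common ancestor of these four points. A label $i$ is outer exactly when $t_i\notin F(x)$. Given which labels are outer, their samples are i.i.d.\ with law $p(\,\cdot\mid\T\setminus F(x))$. Two of them share a bead when they have the same projection onto $[[o,t_1]]$. They share a component when they lie in the same connected component of $\T\setminus[[o,t_1]]$. This proves the following.
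\begin{itemize}
\item[(A)] Given the tree, $t_1,\dots,t_4$ and $E_{m,k}$, the nested partition $\Lambda_m$ comes from a nested paintbox, which does not depend on $m$ or $k$.
\end{itemize}

Next let $N\ge4M$ and $t=\lfloor N/(4M)\rfloor$. Take a string of $M$ beads, each with two components of size $t$. Within the components, let every block of size at least two have two children. Place this string on top of the trivial hierarchy on a set $S_0$ of size $N-2tM$, and let $\H_N$ be a uniform relabeling of the result.

Only $S_0$ has more than three children. So $\H_4$ is trivial exactly when the labels $1,\dots,4$ all fall in $S_0$, and the outer labels are then those in the string. We have $|S_0|\ge N/2$ and $2tM\ge N/4$. A $[0,1]$-valued variable with mean at least $1/4$ is at least $1/8$ with probability at least $1/7$. Applying this to the proportion of outer labels, we obtain the following.
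\begin{itemize}
\item[(B)] For this $\H_N$, the law of $\Lambda_m$ given $E_{m,k}$ is that of $\Sigma_m$. If $8m+4\le k\le N$, then $\Pr(E_{m,k})\gtrsim1$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $m=\lfloor\min\{k/9,(N/16)^{8/13}\}\rfloor$. Suppose first that $m$ exceeds a large absolute constant. Use the hierarchy just described, with $M=\lceil m^{5/4}\rceil$. Then \eqref{eq:params} holds, with $\sigma\asymp m^{3/8}$ and $\tau\asymp m^{-1/4}$. Put $\eta=m^{-1/8}$ and
\[
 \Phi=\Phi_1^w-\frac2\eta\,\Phi_2^w-4\eta\,\Phi_3^w .
\]
By Lemma \ref{lem:weight}, each of the three terms is $O(m^{9/8})$. So $\varphi:=c'm^{-9/8}\Phi(\Lambda_m)\cf_{E_{m,k}}$ satisfies $|\varphi|\le1$ for a small absolute $c'>0$. By (A) and Lemma \ref{lem:paintbox}, its mean is non-positive under every law in $\cM_k$. By (B), \eqref{eq:finite} and Lemma \ref{lem:weight},
\[
 \E\varphi(\H_k)\gtrsim\frac{m^{-9/8}\sigma^4}{t}\gtrsim\frac{m^{13/8}}{N}\gtrsim\min\Big\{1,\frac{k^{13/8}}N\Big\}.
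\]

In the remaining case $k$ is bounded, because $k\le N$. Take
\[
 \varphi=\cf\big\{\{1,2\},\{3,4\}\in\H_4\big\}-\cf\big\{\{1,2,3\}\in\H_4\big\}.
\]
In a weighted real tree, let $y_{xi}$ be the masses of the connected components of $F(x)\setminus\{x\}$. The first event has probability $\sum_x\sum_{i\ne j}y_{xi}^2y_{xj}^2$, where only countably many $x$ contribute. This is at most $\sum_x\sum_{i\ne j}y_{xi}^3y_{xj}$, which is at most the probability of the second event. So $\varphi$ has non-positive mean.

Now let $\H_N$ be a uniform relabeling of the hierarchy whose only non-trivial blocks are two complementary sets, of sizes $a=\lfloor N/2\rfloor$ and $b=\lceil N/2\rceil$. Then
\[
 \E\varphi=\frac{2(a)_2(b)_2-(a)_3b-a(b)_3}{(N)_4}=\frac{ab\,(N-2-(a-b)^2)}{(N)_4}\ge\frac1{4N}.\qedhere
\]
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{The threshold}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
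The first statement follows from Theorem \ref{thm:main}. For the second, apply Proposition \ref{prop:test} with $k_0=\lfloor N^{8/13}\rfloor$ in place of $k$. Then $\E\varphi(\H_{k_0})\ge c_1$ for an absolute $c_1>0$. By averaging we may take $\varphi$ invariant under relabeling. Let $\bar\varphi$ be its average over the restrictions to $n=\lfloor k/k_0\rfloor$ disjoint $k_0$-subsets of $[k]$.

For a fixed real tree, the $n$ terms are independent with non-positive mean. So $\Pr(\bar\varphi\ge c_1/2)\le4/(c_1^2n)$ under every law in $\cM_k$.

For $\H_N$, any two terms are the values of one function at a uniform pair of disjoint $k_0$-subsets of $[N]$. The disjointness graph on these subsets has eigenvalues $(-1)^i\binom{N-k_0-i}{k_0-i}$ for $0\le i\le k_0$, where $i=0$ corresponds to the constants \cite[proof of Theorem 13]{Lovasz}. Hence the covariance of two terms is at most $k_0/(N-k_0)$. So $\operatorname{Var}\bar\varphi\to0$, and $\Pr(\bar\varphi\ge c_1/2)\to1$.
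\end{proof}

\subsection{Dependence of the tree on the sample size}

\begin{proof}[Proof of Theorem \ref{thm:nonuniform}]
We may assume that $13/8\le\alpha<\alpha_*$. Suppose that the conclusion fails for some $C$, on which implied constants may now depend. Fix a large constant $A$, let $m\to\infty$, and put $M=\lceil Am^{2\alpha-2}\rceil$. Take the hierarchy of Section \ref{sec:transfer}, with $N$ large enough for \eqref{eq:params} to hold. Take a random tree that satisfies the supposed bound for all $k$. Let $q_i$ be the mean of $\Phi_i^w(\Lambda_m)\cf_{E_{m,8m+4}}$ when sampling from this tree.

By Lemma \ref{lem:weight}, $q_1$ differs by $O(\sigma^3m^\alpha/N)$ from the corresponding mean for $\H_N$. That mean is at least a constant times $\sigma^4M/N$. Since $\sigma M=m\sqrt M\ge\sqrt A\,m^\alpha$, a large enough $A$ gives the first of the bounds
\begin{equation}\label{eq:q12}
 q_1\gtrsim\frac{m^4}{MN},\qquad q_2\lesssim\frac{m^{1+\alpha}}N .
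\end{equation}
The second follows from \eqref{eq:finite} and $|\Phi_2^w|\lesssim m$.

We bound $q_3$ by using a smaller sample. Let $m_0=\lfloor c_0M^{2/3}\rfloor=o(m)$, with $c_0>0$ small, and let $w_0=\cf\{Z_3=0,\ Z_2\le\sqrt{m_0}\}$. On nested partitions of $[m_0]$ we have $|\Phi_3^{w_0}|\lesssim m_0$. Let $q_3^0$ be the mean of $\Phi_3^{w_0}(\Lambda_{m_0})\cf_{E_{m_0,16m_0+4}}$ for the random tree. By \eqref{eq:finite} and (B), $q_3^0\lesssim m_0^{1+\alpha}/N$.

If a nested partition of $[m-4]$ has $w>0$, then it has $Z_2\lesssim m^2/M$ and $Z_3\lesssim m^3/M^2$. Its restriction to a uniform set of $m_0-4$ labels then has $\E Z_2\lesssim c_0^{3/2}\sqrt{m_0}$ and $\E Z_3\lesssim c_0^3$. For small $c_0$, this restriction has $w_0=1$ with probability at least $1/2$. The variable $\Psi_n$ in \eqref{eq:Psi} is non-negative, non-increasing in $n$, and symmetric in the first $n$ choices. So, for every nested paintbox,
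\[
 \E[w(\Pi_{m-4})\Psi_{m-4}]\le2K\,\E[w_0(\Pi_{m_0-4})\Psi_{m-4}]\le2K\,\E[w_0(\Pi_{m_0-4})\Psi_{m_0-4}].
\]
Now condition on the tree, on $t_1,\dots,t_4$ and on $E_{m,8m+4}$. The proportion of outer labels among $5,\dots,16m_0+4$ then has mean at least $1/8$, so $E_{m_0,16m_0+4}$ has conditional probability at least $1/15$. By (A) and \eqref{eq:Psi}, we conclude that
\begin{equation}\label{eq:q3}
 q_3\lesssim(m/m_0)^4\,q_3^0\lesssim m^4M^{2\alpha/3-2}/N .
\end{equation}

By (A) and Lemma \ref{lem:paintbox}, $q_1\le2q_2/\eta+4\eta q_3$ for $0<\eta\le1/2$. Take $\eta=A'Mm^{\alpha-3}$ with $A'$ a large constant. This tends to zero, because $\alpha<5/3$. By \eqref{eq:q12}, $2q_2/\eta\le q_1/2$. So \eqref{eq:q12} and \eqref{eq:q3} give
\[
 1\lesssim m^{\alpha-3}M^{2\alpha/3}\lesssim m^{(4\alpha^2-\alpha-9)/3}.
\]
The exponent is negative for $13/8\le\alpha<\alpha_*$, which is a contradiction.
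\end{proof}

\subsection{Open problems}

\noindent\emph{Problem 1.} Let $\alpha_0$ be the infimum of the exponents $\alpha$ for which one random tree always achieves error $O(k^\alpha/N)$ for all $k$ simultaneously. Theorem \ref{thm:nonuniform} and sampling with replacement show that $\alpha_*\le\alpha_0\le2$. Is $\alpha_0=\alpha_*$?
\medskip

\noindent\emph{Problem 2.} Our upper bound applies in particular to binary hierarchies, the setting of \cite{HS}, but our lower bound relies on blocks with more than two children. What is the optimal exponent in the binary case?

\end{document}
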